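\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LG}{\mathcal L}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\vv}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\ee}{\mathbf e}
\newcommand{\vx}{\mathbf x}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A short proof of rare events statistics for map lattices]{A short proof of the rare events statistics for $\ZZ^d$ map lattices coupled by collision}
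\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transfer operators, rare events, coupled map lattices}
\subjclass[2020]{37A25, 37A30, 37L60}

\begin{abstract}
Bahsoun and Phalempin described the collisions at one site of an infinite lattice of expanding maps by three limit laws: an expansion of the first collision rate, an exponential law for the first collision time, and a compound Poisson law for the number of collisions. We give a short, self-contained proof of all three, with a smaller error term in the exponential law. Their accompanying assertion of a spectral gap on measures of bounded variation turns out to be false. We disprove it, and prove the gap on a larger space.
\end{abstract}
\maketitle

\section{Introduction}
How long does a chaotic orbit avoid a small set, and how are its later visits distributed? When the transfer operator has a spectral gap, perturbation theory answers both questions. It gives the escape rate \cite{KL99,KL09b}, the law of the first visit \cite{K12}, and the law of the number of visits \cite{Z,AFGV}. Infinite coupled map lattices, whose rigorous study goes back to \cite{BuS}, lack the compactness that usually produces such a gap.

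We consider the lattice of Keller and Liverani \cite{KL09a}, in which two neighbours exchange their states when both fall in prescribed small intervals. Bahsoun and S\'elley \cite{BS} treated the first collision in a finite lattice. Bahsoun and Phalempin \cite{BP} then studied the collisions at one site $\p^*$ of the infinite lattice, as the length $\delta$ of the intervals attached to that site tends to zero. Their argument starts from the mixing theorem of \cite{KL06,KL09a} and applies in turn the results of \cite{KL99}, \cite{KL09b}, \cite{K12} and \cite{AFGV}.

We prove the limit laws of \cite[Theorems 2.1, 2.2 and 2.5]{BP} without invoking any of these results.\footnote{All references to statements in \cite{BP} are to the arXiv version.} The only dynamical fact that we quote is exponential mixing of a single interval map. The simplification comes from following particles instead of sites. A collision changes the position of a particle but not its value, which follows the interval map whatever the rest of the lattice does. The error in the exponential law also improves, from $C(t\vee1)e^{-t}\delta^2|\ln\delta^2|$ to $Ce^{-t}\delta^2$.

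One assertion of \cite{BP} has to be changed. Theorem 2.1(1) there states a spectral gap on the space $\B$ of measures of bounded variation, and Proposition \ref{prop:nogap} below shows that there is none. We prove the gap on a space $\E\supset\B$. The leading eigenvectors still belong to $\B$, and the limit laws need no extra hypothesis.

Several ideas are borrowed. The splitting of a measure into pieces with zero mean at one site, on which $\E$ is built, and the scheme for contracting these pieces are due to Keller and Liverani \cite{KL06}. Twisted operators were studied in that framework in \cite{BGK}. The use of the decoupled lattice as reference system, the index maps $\Psi$, and the expressions for the limiting constants come from \cite{BP}. Lemma \ref{lem:eigen} is an instance of the formula of \cite{KL09b}, which here has a brief direct proof. The passage from eigenvalues to limit laws follows the pattern of \cite{K12,AFGV}.

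Section \ref{sec:set} contains the model, the statements and an example. The three theorems are proved in Sections \ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}. Section \ref{sec:LY}, which depends only on Section \ref{sec:set}, supplies a Lasota--Yorke inequality.

\section{Setting and statement of the main results}\label{sec:set}
Write $m$ for Lebesgue measure on $I=[0,1]$ and $\mm=m^{\otimes\ZZ^d}$. The map $\tau:I\to I$ has finitely many branches. Each is monotone, onto and $C^2$ up to its endpoints, and $|\tau'|\ge\alpha>1$. At the endpoints of the branches, $\tau$ takes one of its one-sided limits, so its values there are in $\{0,1\}$.

Let $V$ consist of the $2d$ unit vectors of $\ZZ^d$. Fix distinct \emph{centres} $a_\vv$, $\vv\in V$, each interior to a branch, and define the \emph{zones} $A_{r,\vv}=(a_\vv-r/2,a_\vv+r/2)$. We take $0\le\delta\le\eps$, with $\eps>0$ so small that the $A_{\eps,\vv}$ are disjoint subsets of $I$.

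Fix a site $\p^*$. The edge $\{\p,\p+\vv\}$ \emph{fires} at $\vx\in I^{\ZZ^d}$ if $x_\p\in A_{r,\vv}$ and $x_{\p+\vv}\in A_{r,-\vv}$, where $r=\delta$ for edges containing $\p^*$ and $r=\eps$ for all others. Firing edges are disjoint. The coupled map $T_{\eps,\delta}$ exchanges the two coordinates on every firing edge and then applies $\tau$ at every site. The map $T_*:=T_{\eps,0}$ is the lattice \emph{decoupled} at $\p^*$.

\emph{Particle} $\p$ starts at site $\p$ and is carried along by the exchanges. Its value at time $k$ is $\tau^kx_\p$. Its \emph{itinerary} records which of the $4d$ zones $A_{\eps,\vv},A_{\delta,\vv}$ contain that value at each time. The itineraries up to time $k$ determine which edges fire up to time $k$, by a rule that does not involve $\delta$. We write $\Psi_k^\p(\vx)$ for the position of particle $\p$ after $k$ steps of $T_*$.

\subsection{Banach spaces and notation}
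Let $B_n(\p)=\p+\{-n,\dots,n\}^d$. The letter $C$ and the constants in $O(\cdot)$ depend only on $\tau$ and $d$.

For $f\in L^1(I)$, let $\var f$ be the essential variation on $\mathbb R$ of $f$ extended by zero. Then $2|f|_\infty\le\var f$, and $\var(1_Jf)\le\var f$ for every interval $J$. Let $P$ be the transfer operator of $\tau$. It is classical (see \cite{BG}) that $\tau$ has a continuous invariant density $\rho_\tau$ with $\inf\rho_\tau>0$, and that for some $\gamma\in[\alpha^{-1},1)$
\begin{equation}\label{eq:mix}
\Big|P^nf-\rho_\tau\int f\,dm\Big|_\infty\le C\gamma^n\var f .
\end{equation}

Let $\F$ be the space of bounded Borel functions of finitely many coordinates. For a complex measure $\mu$ on $I^{\ZZ^d}$, let $|\mu|$ be its total variation norm and
\[
\|\mu\|=\sup\{|\mu(\partial_\p\varphi)|:\ \p\in\ZZ^d,\ \varphi\in\F\text{ of class }C^1,\ |\varphi|_\infty\le1\}.
\]
The measures with $\|\mu\|<\infty$ form a Banach space $\B$, and their finite dimensional marginals have densities. A \emph{$\p$-slice} of such a density $h$ is a function $x_\p\mapsto h(x_\p,y)$. The norm $\|\mu\|$ is the supremum of $\int\var h(\cdot,y)\,dy$ over all marginals and all $\p$; see \cite{KL05} and \cite[Section 3.11]{AFP}. Hence, for Borel sets $A$ and intervals $J$,
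\begin{equation}\label{eq:basic}
|1_{\{x_\p\in A\}}\mu|\le\tfrac12m(A)\|\mu\|,\qquad \|1_{\{x_\p\in J\}}\mu\|\le\|\mu\|.
\end{equation}

Let $\B_\p$ be the closed subspace of those $\mu\in\B$ that vanish on all functions independent of $x_\p$. Equivalently, almost every $\p$-slice has integral zero. Let $\E$ be the space of linear functionals on $\F$ of the form
\[
\nu=\nu(1)\mm+\sum_{\p\in\ZZ^d}\nu_\p,\qquad \nu_\p\in\B_\p,\quad\sup_\p\|\nu_\p\|<\infty .
\]
Its norm is $\|\nu\|_\E=|\nu(1)|+\inf\sup_\p\|\nu_\p\|$, with the infimum over all such representations. If $\varphi$ depends only on the coordinates in $\Lambda$, then only $\p\in\Lambda$ contribute to $\nu(\varphi)$, so
\begin{equation}\label{eq:eval}
|\nu(\varphi)|\le(1+\#\Lambda)\,|\varphi|_\infty\|\nu\|_\E .
\end{equation}
Thus $\E$ is the quotient of a Banach space of bounded families by a closed subspace, and is complete. Lemma \ref{lem:split} shows that $\B\subset\E$.

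\subsection{Rare events at one site}
A collision at $\p^*$ is the event $H_\delta$, the disjoint union over $\vv\in V$ of
\[
H_\delta^\vv=\{x_{\p^*}\in A_{\delta,\vv},\ x_{\p^*+\vv}\in A_{\delta,-\vv}\}.
\]
Put $S_n=\sum_{k<n}1_{H_\delta}\circ T_{\eps,\delta}^k$ and $t_\delta=\inf\{n\ge0:T_*^n\vx\in H_\delta\}$. Since $T_{\eps,\delta}=T_*$ off $H_\delta$, the survival set is $X_{n,\delta}:=\{S_n=0\}=\{t_\delta\ge n\}$.

We use a single family of operators. For complex $|z|\le1$, with $0^0=1$, let
\[
\LG_{\delta,z}\nu(\varphi)=\nu\big(z^{1_{H_\delta}}\,\varphi\circ T_{\eps,\delta}\big),\qquad\varphi\in\F .
\]
The choice $\delta=0$ gives the transfer operator $\LG_*$ of $T_*$, and $z=0$ gives the rare event operator $\hat\LG_\delta$.

\begin{thm}\label{thm:1}
There is $\sigma\in(0,1)$ such that the following hold for all sufficiently small $\eps$ and all $\delta\in(0,\eps]$.
\begin{enumerate}
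\item Each $\LG\in\{\LG_*,\hat\LG_\delta\}$ has a spectral gap on $\E$:
\[
\|\LG^n-\lambda^n\Pi\|_\E\le C\sigma^n,\qquad\lambda>\sqrt\sigma,
\]
where $\Pi$ is a projection onto the span of a probability measure in $\B$. For $\LG_*$ the eigenvalue is $1$, and we call the measure $\mu_*$. For $\hat\LG_\delta$ the eigenvalue is a number $\lambda_{\eps,\delta}\in(0,1)$.
\item The first collision rate exists:
\[
-\lim_{n\to\infty}\frac1n\ln\mm(X_{n,\delta})=-\ln\lambda_{\eps,\delta}.
\]
\end{enumerate}
\end{thm}

In particular $\lambda$ is a simple eigenvalue on $\B$, and all other eigenvalues have modulus at most $\sigma$. It is not, however, isolated in the spectrum on $\B$.

\begin{prop}\label{prop:nogap}
For either operator in Theorem \ref{thm:1}, the spectrum on $\B$ contains the whole circle $\{|w|=\lambda\}$.
\end{prop}

To describe the extremal index, let
\[
\KK(\vv,\vv')=\{k\ge0:\ (\tau^{k+1}a_\vv,\tau^{k+1}a_{-\vv})=(a_{\vv'},a_{-\vv'})\}.
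\]
The pair $(a_\vv,a_{-\vv})$ belongs to $S^{rec}$ if $\Psi_{k+1}^{\p^*+\vv}(\vx)=\p^*+\vv'$ for some $\vv'$, some $k\in\KK(\vv,\vv')$ and some $\vx$ with $(x_{\p^*},x_{\p^*+\vv})=(a_\vv,a_{-\vv})$. With $\q=\p^*+\vv$, set
\[
E_k(\vv,\vv')=\{\Psi^\q_{k+1}=\p^*+\vv'\}\cap\bigcap_{\w\in V}\ \bigcap_{j\in\KK(\vv,\w),\,j<k}\{\Psi_{j+1}^\q\ne\p^*+\w\}.
\]
Let $\rho_\vv$ and $\hat\rho_{k,\vv,\vv'}$ be the densities of the marginals at $\q$ of $\mu_*$ and of $1_{E_k(\vv,\vv')}\mu_*$. Write $f[a]=\frac12(f(a^+)+f(a^-))$, and for $k\in\KK(\vv,\vv')$ define
\[
q_k(\vv,\vv')=\frac{\rho_\tau(a_\vv)\,\hat\rho_{k,\vv,\vv'}[a_{-\vv}]}{D\,|(\tau^{k+1})'(a_\vv)|\,|(\tau^{k+1})'(a_{-\vv})|},
\qquad D=\sum_{\w\in V}\rho_\tau(a_\w)\rho_\w[a_{-\w}].
\]

\begin{thm}\label{thm:2}
Fix a sufficiently small $\eps>0$.
\begin{enumerate}
\item As $\delta\to0$, we have $\lambda_{\eps,\delta}=1-\mu_*(H_\delta)\,\theta\,(1+o(1))$, where
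\[
\theta=1-\sum_{\vv,\vv'\in V}\ \sum_{k\in\KK(\vv,\vv')}q_k(\vv,\vv')\in[1-\alpha^{-2},1].
\]
Moreover, $\theta=1$ if and only if $S^{rec}=\emptyset$.
\item The numbers $\xi_\delta=-\ln\lambda_{\eps,\delta}/\mu_*(H_\delta)>0$ tend to $\theta$, and for all $\delta\in(0,\eps]$ and $t>0$
\[
\Big|\mu_*\Big\{t_\delta\ge\frac t{\xi_\delta\,\mu_*(H_\delta)}\Big\}-e^{-t}\Big|\le C\delta^2e^{-t}.
\]
\end{enumerate}
\end{thm}

The order $\delta^2$ is optimal, because the left side tends to $\mu_*(H_\delta)\sim D\delta^2$ as $t\downarrow0$. Next we count collisions. Let
\[
Z_\delta(t)=\sum_{k=1}^{\lfloor t/\mu_*(H_\delta)\rfloor}1_{H_\delta}\circ T_{\eps,\delta}^k,
\qquad W_{k,j}=T_{\eps,\delta}^{-k}H_\delta\cap\{S_k=j\}.
\]

\begin{thm}\label{thm:3}
Fix a sufficiently small $\eps>0$. The limits
\[
\beta^{(1)}_k(j)=\lim_{\delta\to0}\mu_*(T_*^{-1}W_{k,j}\mid H_\delta),\qquad
\beta^{(2)}_k(j)=\lim_{\delta\to0}\mu_*(T_{\eps,\delta}^{-1}W_{k,j}\mid H_\delta)
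\]
exist. Under any probability measure $\mu\in\B$, the finite dimensional distributions of $Z_\delta$ converge to those of a compound Poisson process $\sum_{i=1}^{N(t)}X_i$. Here $N$ has intensity $\theta$, and the positive integer variables $X_i$ have characteristic function $1+(e^{is}-1)\tilde\theta(s)/\theta$, where
\[
\tilde\theta(s)=1-\sum_{k\ge0}\sum_{j=0}^ke^{isj}\big(\beta_k^{(1)}(j)-e^{is}\beta_k^{(2)}(j)\big).
\]
Only $k\in\bigcup_{\vv,\vv'}\KK(\vv,\vv')$ contribute. If $S^{rec}=\emptyset$, then $\tilde\theta\equiv1$.
\end{thm}

\begin{rem}
We have adjusted some indices of \cite{BP}. The neighbour in direction $\vv$ is always $\p^*+\vv$, so $D$ has one term per edge, and a return at time $k+1$ involves $\Psi_{k+1}$. The condition $k\in\KK(\vv,\vv')$ is necessary for a nonzero term, but not sufficient, as the example in \cite{BP} already shows. Our $\beta_k^{(i)}(j)$ are summed over the directions $\vv,\vv'$. Finally, to conclude $\tilde\theta\equiv1$, \cite{BP} also assumes that a second set $\tilde S^{rec}$ is empty. We do not need this.
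\end{rem}

\subsection{An example}\label{sub:ex}
As in \cite[Section 2.3]{BP}, take $d=1$, $\tau x=5x\bmod1$, $a_1=\frac12$ and $a_{-1}=\frac14$. We check in Section \ref{sub:just} that $\tilde\theta\equiv\theta=1-5^{-2}$, so the limit is an ordinary Poisson process. The value $1-5^{-4}$ given in \cite{BP} results from starting the sum at $k=1$.

\subsection{Strategy of the proofs}\mbox{}

\noindent$\bullet$ If no other nearby particle enters a zone, a given particle evolves freely and forgets its initial law. As a result, a fixed power of $\LG_{\delta,z}$ is close in operator norm to a rank one projection, for all $\delta$ and $z$ at once.

\noindent$\bullet$ Mass changes only on $H_\delta$. This turns the spectral gap into formula \eqref{eq:mass}, which is the source of all three limit laws.

\noindent$\bullet$ After the two colliding coordinates are rescaled by $1/\delta$, all limiting constants are obtained by dominated convergence.

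\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}
Write $\LG=\LG_{\delta,z}$, $T=T_{\eps,\delta}$ and $H=H_\delta$, where $0\le\delta\le\eps$ and $|z|\le1$. Then $\LG^n\mu(\varphi)=\mu(z^{S_n}\varphi\circ T^n)$. The coordinate $(T^n\vx)_\q$ depends only on the coordinates in $B_n(\q)$, and $S_n$ only on those in $B_n(\p^*)$. Proposition \ref{prop:LY} gives, for $n\ge1$,
\begin{equation}\label{eq:LY}
\|\LG^n\mu\|\le Cn^{d+1}(\gamma^n\|\mu\|+|\mu|).
\end{equation}

\subsection{Loss of memory at one site}
Let $G_n(\p)$ be the event that no particle in $B_n(\p)\setminus\{\p\}$ has its value in a zone before time $n$. This event does not depend on $x_\p$. By \eqref{eq:mix} we have $m(\tau^{-k}A)\le Cm(A)$, so \eqref{eq:basic} gives
\begin{equation}\label{eq:bad}
|1_{G_n(\p)^c}\,\mu|\le Cn^{d+1}\eps\|\mu\|.
\end{equation}
On $G_n(\p)$, particle $\p$ does not collide before time $n$, since its first partner would have started in $B_n(\p)$. By induction on time, changing $x_\p$ then changes none of the edges that fire before time $n$. So on $G_n(\p)$ we have $(T^n\vx)_\p=\tau^nx_\p$, while $S_n$ and the other coordinates of $T^n\vx$ do not depend on $x_\p$.

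\begin{lem}\label{lem:memory}
If $\mu\in\B_\p$, then $\|\LG^{2n}\mu\|\le Cn^{2d+2}(\gamma^n+\eps)\|\mu\|$.
\end{lem}
\begin{proof}
Let $\varphi\in\F$ with $|\varphi|_\infty\le1$. Integrate $z^{S_n}\varphi\circ T^n$ over $G_n(\p)$, starting with the variable $x_\p$. By the preceding paragraph, a $\p$-slice $f$ contributes $\int\psi\circ\tau^n\,f\,dm$ for some $\psi$ with $|\psi|\le1$. As $\int f\,dm=0$, this has modulus at most $C\gamma^n\var f$. Integrating the other variables and adding \eqref{eq:bad}, we get
\[
|\LG^n\mu|\le C(\gamma^n+n^{d+1}\eps)\|\mu\|.
\]
Now apply \eqref{eq:LY} to $\LG^n\mu$, and use $\|\LG^n\mu\|\le Cn^{d+1}\|\mu\|$.
\end{proof}

\subsection{Spectral gap for the transfer operators}
The next lemma rests on the telescoping argument of \cite{KL06}.

\begin{lem}\label{lem:split}
For $\mu\in\B$ we have $\|\mu\|_\E\le3\|\mu\|$. If $\|\LG^n\mu\|\le b\|\mu\|$ for all $\mu\in\bigcup_\p\B_\p$, then
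\[
\|\LG^n\nu\|_\E\le5(2n+1)^d\,b\,\|\nu\|_\E\qquad\text{for all $\nu\in\E$ with $\nu(1)=0$.}
\]
In particular, $\|\LG\|_\E\le C$.
\end{lem}
\begin{proof}
Define $K_\p\mu(\varphi)=\mu(\int\varphi\,dx_\p)$. Integration in $x_\p$ commutes with $\partial_\q$ for $\q\ne\p$, and $|K_\p\mu(\partial_\p\varphi)|\le2|\mu||\varphi|_\infty$. Since $2|\mu|\le\|\mu\|$, it follows that $\|K_\p\mu\|\le\|\mu\|$. For a set of sites $\Lambda=\{\p_1,\p_2,\dots\}$, put
\[
\mu_{\p_j}=(1-K_{\p_j})K_{\p_{j-1}}\cdots K_{\p_1}\mu\in\B_{\p_j}.
\]
These pieces have norm at most $2\|\mu\|$, and their values on $\varphi\in\F$ add up to $\mu(\varphi)-\mu(\int\varphi\,d\vx_\Lambda)$. Taking $\Lambda=\ZZ^d$ proves the first claim.

Let $\nu=\sum_\p\nu_\p$ with $\|\nu_\p\|\le1$. Each $\p\in B_n(\p^*)$ contributes at most $3b$ to $\|\LG^n\nu\|_\E$. For any other $\p$, the weight $z^{S_n}$ does not depend on $x_\p$, so $\LG^n\nu_\p$ vanishes on functions independent of the coordinates in $B_n(\p)$. Taking $\Lambda=B_n(\p)$ writes $\LG^n\nu_\p$ as a sum of pieces in $\B_\q$, $\q\in B_n(\p)$, each of norm at most $2b$. Every $\q$ receives at most $(2n+1)^d$ pieces. Regrouping them involves only finitely many terms on each $\varphi\in\F$, and gives the second claim. The last claim follows from \eqref{eq:LY}.
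\end{proof}

\begin{prop}\label{prop:gap}
There are $\eps_0>0$ and $\sigma\in(0,1)$ such that, for $\eps\le\eps_0$, the operator $\LG$ commutes with a rank one projection $\Pi=1-Q$ on $\E$ satisfying
\[
\LG\Pi=\lambda\Pi,\qquad|\lambda|>\sqrt\sigma,\qquad\|\LG^kQ\|_\E\le C\sigma^k\quad(k\ge0)
\]
for some $\lambda=\lambda(\delta,z)$. Moreover, for all $\nu\in\E$ and $k\ge0$,
\begin{align}
\LG^k\nu(H)&=\lambda^k\,\Pi\nu(H)+O(\delta\sigma^k\|Q\nu\|_\E),\label{eq:hole}\\
\LG^k\nu(1)&=\lambda^k\big(\nu(1)+O(\delta\|Q\nu\|_\E)\big).\label{eq:mass}
\end{align}
\end{prop}
\begin{proof}
Let $M=\LG^{2n}$. The measure $\kappa=M\mm+(1-M\mm(1))\mm$ has mass one, so $R\nu=\nu(1)\kappa$ is a rank one projection. By \eqref{eq:LY}, $\|R\|_\E\le Cn^{d+1}$. Since $S_{2n}=0$ on $G_{2n}(\p^*)$, \eqref{eq:bad} gives $|1-M\mm(1)|\le Cn^{d+1}\eps$. Lemmas \ref{lem:memory} and \ref{lem:split}, applied to $\nu-\nu(1)\mm$, now yield
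\[
\|M-R\|_\E\le Cn^{3d+2}(\gamma^n+\eps).
\]
On $\Omega=\{|w|\ge\frac14,\ |w-1|\ge\frac14\}$, the resolvent
\[
(w-R)^{-1}=(w-1)^{-1}R+w^{-1}(1-R)
\]
has norm at most $Cn^{d+1}$. Choose $n$, and then $\eps_0$, so that the product of the last two bounds is at most $\frac12$. Take $n$ large enough that \eqref{eq:LY} also gives
\begin{equation}\label{eq:LYM}
\|M\mu\|\le\tfrac12\|\mu\|+C|\mu|.
\end{equation}
This $n$ depends only on $\tau$ and $d$, and is absorbed into constants from now on.

By the Neumann series, the operators $R+t(M-R)$, $0\le t\le1$, have uniformly bounded resolvents on $\Omega$. Their spectral projections for the disc $|w-1|<\frac14$ are continuous in $t$, so all have rank one. Let $\Pi$ be the projection for $M$. Integration over $|w|=\frac14$ gives $\|M^kQ\|_\E\le C4^{-k}$. As $\LG$ commutes with $M$, it commutes with $\Pi$. Hence $\LG\Pi=\lambda\Pi$ with $|\lambda|^{2n}>\frac34$. This proves the first part with $\sigma=4^{-1/(2n)}$.

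The event $H$ involves $2d+1$ coordinates and confines $x_{\p^*}$ to a set of length $2d\delta$. So \eqref{eq:basic} gives $|\nu(H)|\le C\delta\|\nu\|_\E$, and \eqref{eq:hole} follows. By the definition of $\LG$,
\begin{equation}\label{eq:balance}
\nu(1)-\LG\nu(1)=(1-z)\nu(H).
\end{equation}
Telescoping, we obtain
\[
\LG^kQ\nu(1)=(1-z)\sum_{j\ge k}\LG^jQ\nu(H)=O(\delta\sigma^k\|Q\nu\|_\E).
\]
Inserting this in $\LG^k\nu(1)=\lambda^k(\nu(1)-Q\nu(1))+\LG^kQ\nu(1)$ gives \eqref{eq:mass}.
\end{proof}

\begin{lem}\label{lem:pos}
Let $z=0$, $0\le\delta\le\eps$, and let $\eps$ be small. Then $0<\lambda\le1$, and the range of $\Pi$ is spanned by a probability measure in $\B$. Every probability measure $\mu$ with $\|\mu\|\le4$ satisfies
\begin{equation}\label{eq:two}
\tfrac12\lambda^k\le|\LG^k\mu|\le\|\LG^k\mu\|\le C\lambda^k .
\end{equation}
\end{lem}
\begin{proof}
The operator $\LG$ is positive. For small $\eps$, \eqref{eq:mass} gives $|\LG^k\mu|=\lambda^k(1+r_k)$ with $|r_k|\le\frac12$. The left side lies in $[0,1]$ for every $k$, which forces $\lambda\in(0,1]$. Since $\lambda^{2n}>\frac34$, iterating \eqref{eq:LYM} gives the upper bound in \eqref{eq:two}.

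The positive measures $\lambda^{-k}\LG^k\mm$ are thus bounded in $\B$ and have mass at least $\frac12$. They converge in $\E$ to $\Pi\mm$, so by \eqref{eq:eval} their finite dimensional marginals converge in total variation. Kolmogorov's extension theorem makes $\Pi\mm$ a nonzero positive measure. The bound on $\|\cdot\|$ passes to the limit.
\end{proof}

For $\delta=0$, mass is preserved and $\lambda=1$. So $\mu_*=\lim\LG_*^k\mm$ is the unique $T_*$-invariant probability measure in $\B$, and $\|\mu_*\|\le C$. Under each $\LG_*^k\mm$, the coordinate $x_{\p^*}$ has density $P^k1$ and is independent of the others. Therefore
\begin{equation}\label{eq:prod}
\mu_*=\rho_\tau m\otimes\mu',
\end{equation}
where $\mu'$ is the marginal of $\mu_*$ on the sites other than $\p^*$.

\begin{lem}\label{lem:lower}
Given $k\ge0$, if $\eps$ is small enough, then for all sites $\q$ and Borel sets $A\subset I$
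\[
\mu_*\{x_\q\in A,\ \Psi_k^\q=\q\}\ge\tfrac12m(A)\inf\rho_\tau .
\]
\end{lem}
\begin{proof}
The preimage of this event under $T_*^\ell$ contains $G_{\ell+k}(\q)\cap\{\tau^\ell x_\q\in A\}$. That set has measure $\int_AP^\ell f\,dm$, where $f$ is the marginal density at $\q$ of $1_{G_{\ell+k}(\q)}\mu_*$. Since $G_{\ell+k}(\q)$ does not depend on $x_\q$, we have $\var f\le\|\mu_*\|\le C$. By \eqref{eq:mix} and \eqref{eq:bad},
\[
P^\ell f\ge\big(1-C(\ell+k)^{d+1}\eps\big)\rho_\tau-C\gamma^\ell.
\]
Choose $\ell$ large, and then $\eps$ small.
\end{proof}

The case $k=0$, together with \eqref{eq:prod} and \eqref{eq:basic}, gives
\begin{equation}\label{eq:size}
C^{-1}\delta^2\le\mu_*(H)\le C\delta^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Item (2) follows from \eqref{eq:two}, because $\mm(X_{k,\delta})=|\hat\LG_\delta^k\mm|$. In item (1), it remains to show that $\lambda_{\eps,\delta}=\lambda(\delta,0)$ is not $1$. If it were, \eqref{eq:balance} would show that the eigenmeasure gives no mass to $H$. That measure would then be $T_*$-invariant, hence equal to $\mu_*$, contrary to \eqref{eq:size}.
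\end{proof}

The positions of the zones have played no part so far, so the threshold for $\eps$ in Theorem \ref{thm:1} depends only on $\tau$ and $d$.

\subsection{Absence of a spectral gap on $\B$}
This subsection is not used later.

\begin{proof}[Proof of Proposition \ref{prop:nogap}]
Choose $b\in(\frac12,1)$ with an infinite $\tau$-orbit. Let $f=b^{-1}1_{[0,b]}$ and $\mu=(fm)^{\otimes\ZZ^d}$, so that $\|\mu\|\le4$. All branches are onto, so the only discontinuity of $P^kf$ in $(0,1)$ is a jump at $\tau^kb$. Hence the densities $P^kf$ are distinct.

By the law of large numbers, for $\mu$-almost every $\vx$ the empirical distribution of $(\tau^kx_\p)_{\p\in B_r(0)}$ tends to $(P^kf)m$ as $r\to\infty$. The configuration $T^k\vx$ has the same limiting empirical distribution, since each particle has moved at most $k$ steps. So the measures $\LG^k\mu$, $k\ge0$, are mutually singular.

Let $|w|=\lambda$ and $\nu_N=\sum_{k<N}w^{-k}\LG^k\mu$. By singularity and \eqref{eq:two}, we have $\|\nu_N\|\ge|\nu_N|\ge N/2$. Yet $(w-\LG)\nu_N=w\mu-w^{1-N}\LG^N\mu$ stays bounded in $\B$. Thus $w-\LG$ has no bounded inverse on $\B$.
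\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}
From here on, the threshold for $\eps$ may depend on the centres.

\subsection{Existence of $\theta$ and $\tilde\theta$}
Fix $\vv\in V$, put $\q=\p^*+\vv$, and take a large finite box $\Lambda$ around $\p^*$. By \eqref{eq:prod}, the density of $\mu_*$ on $\Lambda$ has the form $\rho_\tau(x_{\p^*})h(x_\q,y)$. We use the version of $h$ that is right continuous in $x_\q$. Parametrise $H_\delta^\vv$ by
\[
x_{\p^*}=a_\vv+\delta u,\qquad x_\q=a_{-\vv}+\delta u',\qquad |u|,|u'|<\tfrac12,
\]
and define
\[
d\omega_\vv=\rho_\tau(a_\vv)\,h(a_{-\vv}^{\pm},y)\,du\,du'\,dy,
\]
where $\pm$ is the sign of $u'$. Whenever the derivatives exist, let
\[
U_j=\big\{|u\,(\tau^j)'(a_\vv)|<\tfrac12,\ |u'(\tau^j)'(a_{-\vv})|<\tfrac12\big\}.
\]
These rectangles decrease with $j$ and lie in the square $|u|,|u'|<\frac12\alpha^{-j}$. That square carries the fraction $\alpha^{-2j}$ of the mass of $\omega_\vv$.

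\begin{lem}\label{lem:blow}
For almost every $(u,u',y)$, the itineraries of the particles in $\Lambda$ up to any fixed time are independent of $\delta$ once $\delta$ is small enough. In these limiting itineraries, only the particles $\p^*$ and $\q$ visit $\delta$-zones. They are in $A_{\delta,\w}$ and $A_{\delta,\w'}$, respectively, at time $j$ if and only if
\[
(\tau^ja_\vv,\tau^ja_{-\vv})=(a_\w,a_{\w'})\quad\text{and}\quad(u,u')\in U_j.
\]
Let $F_\delta$ be defined by a fixed condition on these finitely many itineraries, and $F$ by the same condition on the limiting ones. Then
\[
\lim_{\delta\to0}\delta^{-2}\mu_*(H_\delta^\vv\cap F_\delta)=\omega_\vv(F).
\]
\end{lem}
\begin{proof}
For almost every $y$, no coordinate of $y$ is ever mapped to a centre. This settles the particles other than $\p^*$ and $\q$.

Let $a$ be a centre and $u\ne0$. For small $\delta$ the point $\tau^j(a+\delta u)$ is monotone in $\delta$, so it is eventually inside or eventually outside each $\eps$-zone. If the orbit of $a$ meets an endpoint of a branch before time $j$, then both $\tau^ja$ and the limit of this point lie in $\{0,1\}$, which contains no centre. Otherwise
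\[
\tau^j(a+\delta u)=\tau^ja+\delta u\,(\tau^j)'(a)+o(\delta).
\]
This gives the stated criterion, apart from the null set where $|u(\tau^j)'(a)|=\frac12$. Finally,
\[
\delta^{-2}\mu_*(H_\delta^\vv\cap F_\delta)=\int1_{F_\delta}\,\rho_\tau(a_\vv+\delta u)\,h(a_{-\vv}+\delta u',y)\,du\,du'\,dy .
\]
The integrand converges almost everywhere, and is dominated by the integrable function $|\rho_\tau|_\infty\var h(\cdot,y)$.
\end{proof}

The same domination shows that $\rho_\vv=\int h\,dy$ and $\hat\rho_{k,\vv,\vv'}=\int1_{E_k(\vv,\vv')}h\,dy$ have one-sided limits, which may be taken under the integral. Imposing no condition in the lemma gives $\mu_*(H_\delta)\sim D\delta^2$, where $D>0$ by \eqref{eq:size}.

The lemma applies to $T_*^{-1}W_{k,j}$ and $T_{\eps,\delta}^{-1}W_{k,j}$, so every $\beta_k^{(i)}(j)$ exists. In the limit, a collision at $\p^*$ at time $k+1$ requires $k\in\KK(\vv,\vv')$ for some $\vv'$, and $(u,u')\in U_{k+1}$. Hence $\sum_j\beta_k^{(i)}(j)\le\alpha^{-2(k+1)}$, and the series
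\begin{equation}\label{eq:Theta}
\Theta(z)=1-\sum_{k\ge0}\sum_{j=0}^kz^j\big(\beta_k^{(1)}(j)-z\beta_k^{(2)}(j)\big)
\end{equation}
converges absolutely for $|z|\le1$. Note that $\tilde\theta(s)=\Theta(e^{is})$.

\begin{lem}\label{lem:theta}
We have $\Theta(0)=\theta\in[1-\alpha^{-2},1]$.
\end{lem}
\begin{proof}
By \eqref{eq:Theta}, $\Theta(0)=1-\sum_k\beta_k^{(1)}(0)$. Here $\beta_k^{(1)}(0)$ is the limiting probability that the first return to $H_\delta$ under $T_*$ occurs at time $k+1$. These events are disjoint and in the limit require $|u|,|u'|<\frac1{2\alpha}$, so their total probability is at most $\alpha^{-2}$.

Under $T_*$, particle $\p^*$ never moves. By Lemma \ref{lem:blow}, a limiting orbit is therefore in $H_\delta^\w$ at time $j+1$ exactly when $j\in\KK(\vv,\w)$, $(u,u')\in U_{j+1}$ and $\Psi_{j+1}^\q=\p^*+\w$. The rectangles decrease, so for $k\in\KK(\vv,\vv')$ a first return at time $k+1$ through $H_\delta^{\vv'}$ is the limiting event $U_{k+1}\cap E_k(\vv,\vv')$. Integrating separately over $u'>0$ and $u'<0$ shows that its $\omega_\vv$-measure is $Dq_k(\vv,\vv')$.
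\end{proof}

\begin{lem}\label{lem:rec}
Let $\eps$ be small. If $a_\w$ and $a_{-\w}$ are both periodic for some $\w\in V$, then $S^{rec}\ne\emptyset$ and $\theta<1$. Otherwise $S^{rec}=\emptyset$ and $\Theta\equiv1$.
\end{lem}
\begin{proof}
Suppose that $\tau^k$ fixes $a_\w$ and $a_{-\w}$, with $k\ge1$. Put these values at $\p^*$ and $\p^*+\w$, and $0$ elsewhere. Then no particle moves under $T_*$, so $S^{rec}\ne\emptyset$. Both sets $A_{\delta,\pm\w}\cap\tau^{-k}A_{\delta,\pm\w}$ have length of order $\delta$. By \eqref{eq:prod} and Lemma \ref{lem:lower},
\[
\liminf_{\delta\to0}\delta^{-2}\mu_*(H_\delta\cap T_*^{-k}H_\delta)>0 .
\]
Thus $\sum_{j<k}\beta_j^{(1)}(0)>0$, and $\theta<1$.

For the converse, let $Y$ be the union of all orbit segments of $\tau$ that begin and end at centres. It is finite, because each centre starts at most one first return segment. Take $\eps$ so small that $Y\cap\overline{A_{\eps,\ee}}\subset\{a_\ee\}$ for all $\ee\in V$.

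Suppose that $S^{rec}\neq\emptyset$, or that some $\beta_k^{(i)}(j)$ is nonzero. In the first case take the orbit in the definition of $S^{rec}$. In the second take a limiting orbit, up to its first collision at $\p^*$ after time $0$. Either way we obtain $n\ge1$ and two particles, with limiting initial values $\{b,b'\}=\{a_\vv,a_{-\vv}\}$, such that
\[
(\tau^nb,\tau^nb')=(a_\w,a_{-\w})
\]
and the second particle travels from $\p^*+\vv$ at time $1$ to $\p^*+\w$ at time $n$. By the choice of $\eps$, it can take a step $\ee$ at time $j$ only if $\tau^jb'=a_\ee$.

If $\w=\vv$, then $\tau^n$ permutes $\{a_\w,a_{-\w}\}$, so both points are periodic. If $\w\ne\vv$, the path contains a step $-\vv$ and a step $\w$. Hence $\tau^ib'=a_{-\vv}$ and $\tau^jb'=a_\w$ for some $1\le i,j<n$. When $b'=a_{-\vv}$, this makes $b'$ periodic. When $b=a_{-\vv}$, it gives $\tau^{n+i}b'=a_\w=\tau^jb'$. In both cases $a_\w$ is periodic, and so is $a_{-\w}=\tau^{n-j}a_\w$.
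\end{proof}

\subsection{The leading eigenvalue}

\begin{lem}\label{lem:eigen}
For $|z|\le1$ we have $\|Q\mu_*\|_\E\le C\delta$ and, as $\delta\to0$,
\[
\lambda(\delta,z)=1-(1-z)\,\mu_*(H_\delta)\,(\Theta(z)+o(1)).
\]
\end{lem}
\begin{proof}
By \eqref{eq:prod} and \eqref{eq:basic}, the measure $1_{H_\delta^\vv}\mu_*$ is a product of two measures, each of mass $O(\delta)$ and variation $O(1)$. A partial derivative acts on only one factor, so $\|1_H\mu_*\|\le C\delta$. Since $T=T_*$ off $H$,
\[
\zeta:=\mu_*-\LG\mu_*=\LG_*(1_H\mu_*)-z\LG_{\delta,1}(1_H\mu_*).
\]
Thus $\|\zeta\|\le C\delta$, and $Q\mu_*=\sum_{k\ge0}\LG^kQ\zeta$ has norm $O(\delta)$ in $\E$.

Letting $k\to\infty$ in \eqref{eq:mass} gives $\Pi\mu_*(1)=1+O(\delta^2)$. Taking $k=0$ in \eqref{eq:hole} gives $\Pi\mu_*(H)=O(\delta^2)$. By \eqref{eq:balance},
\[
(1-\lambda)\,\Pi\mu_*(1)=(1-z)\,\Pi\mu_*(H).
\]
So $\lambda\to1$, and it suffices to show that $\Pi\mu_*(H)/\mu_*(H)\to\Theta(z)$. By \eqref{eq:hole} and \eqref{eq:size}, for every $N$,
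\[
\lambda^N\frac{\Pi\mu_*(H)}{\mu_*(H)}+O(\sigma^N)=\frac{\LG^N\mu_*(H)}{\mu_*(H)}=1-\sum_{k<N}\frac{\LG^k\zeta(H)}{\mu_*(H)}.
\]
As $\LG^k\zeta(H)=\sum_jz^j\zeta(W_{k,j})$, the right side tends to the $N$th partial sum of \eqref{eq:Theta} when $\delta\to0$. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Item (1) and the limit $\xi_\delta\to\theta$ follow from Lemmas \ref{lem:theta}, \ref{lem:rec} and \ref{lem:eigen} with $z=0$. Write $\lambda=\lambda_{\eps,\delta}$. By \eqref{eq:mass} and Lemma \ref{lem:eigen},
\[
\mu_*\{t_\delta\ge k\}=\lambda^k(1+O(\delta^2))\qquad\text{uniformly in }k\ge0 .
\]
The case $k=1$ shows that $1-\lambda=O(\delta^2)$. The event in item (2) is $\{t_\delta\ge k\}$ with $k=\lceil t/|\ln\lambda|\rceil$. For this $k$ we have $\lambda e^{-t}\le\lambda^k\le e^{-t}$, and the estimate follows.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:pf3}
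The statements about $\beta_k^{(i)}(j)$ and $\tilde\theta$ were proved in Section \ref{sec:pf2}, so only the limit law remains.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $\Gamma(z)=(z-1)\Theta(z)$. Fix $0=t_0<\dots<t_r$ and $z_1,\dots,z_r$ in the closed unit disc. With $n_l=\lfloor t_l/\mu_*(H_\delta)\rfloor-\lfloor t_{l-1}/\mu_*(H_\delta)\rfloor$, we have
\[
\int\prod_{l=1}^rz_l^{Z_\delta(t_l)-Z_\delta(t_{l-1})}\,d\mu=\LG_{\delta,z_r}^{n_r}\cdots\LG_{\delta,z_1}^{n_1}\LG_{\delta,1}\mu(1).
\]
By Lemma \ref{lem:eigen}, $\lambda(\delta,z_l)^{n_l}\to e^{(t_l-t_{l-1})\Gamma(z_l)}$. In particular the operators $\LG_{\delta,z_l}^{n_l}$ stay bounded on $\E$ as $\delta\to0$. Applying \eqref{eq:mass} $r$ times shows that the integral tends to
\[
\prod_{l=1}^re^{(t_l-t_{l-1})\Gamma(z_l)} .
\]
This function is continuous on the closed polydisc. By L\'evy's continuity theorem, the increments converge jointly in law to independent nonnegative integer variables, with generating functions $e^{(t_l-t_{l-1})\Gamma}$.

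In particular, $e^{t\Gamma}$ has nonnegative Taylor coefficients for every $t>0$. Hence so does $\Gamma=\lim_{t\downarrow0}(e^{t\Gamma}-1)/t$, apart from its constant term $\Gamma(0)=-\theta$. Since $\Gamma(1)=0$, the function $\phi=1+\Gamma/\theta$ generates a probability law on $\{1,2,\dots\}$. Finally, $e^{t\Gamma}=e^{\theta t(\phi-1)}$ is the generating function at time $t$ of the compound Poisson process with intensity $\theta$ and this jump law. Setting $z=e^{is}$ gives the stated characteristic function.
\end{proof}

\subsection{Justification of the example}\label{sub:just}
In Section \ref{sub:ex} both centres are fixed points. In a limiting orbit, the particle near $a_1$ can therefore move only to the right, and the particle near $a_{-1}$ only to the left. Once exchanged, they never meet again. If the first step is made by $T_*$, they stay in place, and collide at time $1$ exactly when $(u,u')\in U_1$. Outside $U_1$ they never collide at $\p^*$. So the only nonzero coefficient is $\beta_0^{(1)}(0)=5^{-2}$.

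\section{An auxiliary uniform Lasota--Yorke inequality}\label{sec:LY}

\begin{prop}\label{prop:LY}
For $0\le\delta\le\eps$, $|z|\le1$, $n\ge1$ and $\mu\in\B$,
\[
\|\LG_{\delta,z}^n\mu\|\le Cn^{d+1}\big(\alpha^{-n}\|\mu\|+|\mu|\big).
\]
\end{prop}
\begin{proof}
We start with the usual one dimensional estimate. Let $Z$ be a branch interval of $\tau^n$, and $g=1/|(\tau^n)'|$ on $Z$. The chain rule gives $|g'|\le C\sum_j\alpha^{-j}\le C$. As the branch is onto, $g$ takes the value $m(Z)\le\alpha^{-n}$ somewhere. Hence $\sup_Zg+\Var_Zg\le Cm(Z)$, where $\Var_Z$ is the variation inside $Z$. Therefore
\begin{align*}
\var P^n(1_Zf)=\var(1_Zfg)&\le Cm(Z)\Big(\Var_Zf+\sup_Z|f|\Big)\\
&\le C\Big(\alpha^{-n}\Var_Zf+\int_Z|f|\,dm\Big),
\end{align*}
and so
\begin{equation}\label{eq:1d}
\sum_Z\var P^n(1_Zf)\le C\Big(\alpha^{-n}\var f+\int|f|\,dm\Big).
\end{equation}

Now fix a site $\q$ and a $C^1$ function $\varphi\in\F$ with $|\varphi|_\infty\le1$. Split the integral
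\[
\LG_{\delta,z}^n\mu(\partial_\q\varphi)=\int z^{S_n}\,(\partial_\q\varphi)\circ T_{\eps,\delta}^n\,d\mu
\]
according to the particle $\p\in B_n(\q)$ that occupies $\q$ at time $n$. Each term involves finitely many coordinates. In the term for $\p$, freeze all of them except $x_\p$, and let $f$ be the resulting $\p$-slice.

The zones have at most $8d$ endpoints. Their preimages under $\tau^k$, $k<n$, cut each $Z$ into at most $8dn+1$ intervals $J$. On each $J$ the itinerary of particle $\p$ before time $n$ is constant. Hence $S_n$ and the positions of all particles at time $n$ are constant on $J$. The integrand on $J$ is thus either zero or of the form $\psi'(\tau^nx_\p)$, with $\psi\in C^1(I)$ and $|\psi|_\infty\le1$. Its contribution has modulus
\[
\Big|\int\psi'\,1_{\tau^nJ}\,P^n(1_Zf)\,dm\Big|\le\var\big(1_{\tau^nJ}P^n(1_Zf)\big)\le\var P^n(1_Zf).
\]
Sum over $J$ and $Z$ using \eqref{eq:1d}, and integrate the frozen coordinates. The term for $\p$ is then at most $Cn(\alpha^{-n}\|\mu\|+|\mu|)$ in modulus. There are $(2n+1)^d$ such terms.
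\end{proof}

\end{document}
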